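\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Y}{\mathscr Y}
\newcommand{\D}{\mathcal D}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Whitney forms and Hodge theory for tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Amini and Piquerez that the cohomology of a smooth projective tropical variety has the weight-monodromy, Hard Lefschetz and Hodge-Riemann properties.

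We realize the tropical Steenbrink complex, with its operators and its pairing, as the space of Whitney forms in an algebra of differential forms. Poincar\'e duality then makes tropical cohomology a direct summand of the cohomology of this complex, so no comparison theorem is needed. Unimodular triangulations, the projective bundle formula and the weak factorization theorem are not needed either. The local Hodge-Riemann relations are proved along the way.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and complete proof of the K\"ahler package for smooth projective tropical varieties.

Tropical cohomology was introduced by Itenberg, Katzarkov, Mikhalkin and Zharkov~\cite{IKMZ}. For smooth tropical limits of complex projective varieties, it inherits its Hodge theory from the limit mixed Hodge structure~\cite{IKMZ,MZ}. Adiprasito, Huh and Katz~\cite{AHK} showed that the Chow ring of a matroid has a Hodge theory even when no variety lies behind it. Amini and Piquerez~\cite{AP} proved the global theorem which extends both results.

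\subsection{The K\"ahler package}
Let $V$ be a real vector space with a full rank lattice, and let $\Y\subseteq V$ be a smooth tropical variety of dimension $d$. Let $\Delta$ be a unimodular fan whose support is the asymptotic cone of $\Y$, and let $X$ be the closure of $\Y$ in the tropical toric variety $\TP_\Delta$. A strictly convex function $\ell$ on $\Delta$ defines a class $\omega\in H^{1,1}(X)$. We write $L$ for multiplication by $\omega$, and $N\colon H^{p,q}(X)\to H^{p-1,q+1}(X)$ for the monodromy operator. We put $\langle\alpha,\beta\rangle=\int_X\alpha\wedge\beta$ and $\varepsilon(k)=(-1)^{k(k-1)/2}$. Definitions are recalled in Section~\ref{sec:trop}.

\begin{thm}[K\"ahler package, {\cite[Theorem 1.4]{AP}}]\label{thm:main}
The groups $H^{p,q}=H^{p,q}(X)$ have the following properties.
\begin{enumerate}
\item \emph{(Weight-monodromy)} For $p\ge q$, the map $N^{p-q}\colon H^{p,q}\to H^{q,p}$ is bijective.
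\item \emph{(Hard Lefschetz)} For $p+q\le d$, the map $L^{d-p-q}\colon H^{p,q}\to H^{d-q,d-p}$ is bijective.
\item \emph{(Hodge-Riemann)} For $p\ge q$ and $p+q\le d$, the form
\[\varepsilon(p+q)\,\langle\alpha,L^{d-p-q}N^{p-q}\beta\rangle\]
is symmetric and positive definite on $P^{p,q}=H^{p,q}\cap\ker L^{d-p-q+1}\cap\ker N^{p-q+1}$.
\end{enumerate}
\end{thm}

We use real coefficients. When $\Y$ and $\ell$ are rational, the operators and the pairing are defined over $\Q$ (see \cite[\S3]{Jell} for $N$), and the statement over $\Q$ follows. Primitive parts are taken with respect to both operators, as in \cite[\S6]{AP}. In terms of the isomorphism $\phi=\varepsilon(p-q+1)N^{p-q}$, the form in (3) is $(-1)^p\langle\alpha,L^{d-p-q}\phi\beta\rangle$, which is how it is written in \cite[Theorem 1.4]{AP}.

\subsection{Earlier work}
The proof in \cite{AP} has four stages. The Hodge-Riemann relations are proved for Bergman fans, using weak factorization. A unimodular triangulation of $\Y$ is constructed, at the cost of refining $\Delta$. The cohomology of the resulting compactification is identified with that of a Steenbrink complex made of local Chow rings, which is then polarized. This identification is the longest stage: it uses the cohomology of compactified fans, a Deligne resolution, and a triple complex linking two spectral sequences. Finally, the original fan $\Delta$ is recovered through a projective bundle formula and a second use of weak factorization.

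The local statement is also treated in \cite{ADH,APfans}. Mikami~\cite{Mik26} recently simplified the construction of the spectral sequence by introducing semistable reductions of tropical varieties, and he constructed unimodular triangulations without blowing up the ambient toric variety. He had earlier given an analytic approach to the K\"ahler package, conditional on an additional assumption~\cite{Mik23}.

\subsection{Whitney forms}
Triangulate $\Y$ and let $x_v$ be the barycentric coordinates. We enlarge the algebra of superforms on $X$ to a differential algebra $\D$ which contains the piecewise linear functions and their divisors. To a bounded face $\delta=\{v_0,\dots,v_s\}$ we attach its Whitney form
\begin{equation}\label{eq:whitney}
w_\delta=\sum_{k=0}^s(-1)^k\,x_{v_k}\,d'x_{v_0}\wedge\dots\wedge\widehat{d'x_{v_k}}\wedge\dots\wedge d'x_{v_s}.
\end{equation}
The products of the forms $N^jw_\delta$ with local Chow classes span a finite dimensional subcomplex $W\subseteq\D$ with the same cohomology. This is the Steenbrink complex. Its operators and its pairing are the restrictions of those of $\D$, and distinct faces are orthogonal for degree reasons.

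We never compute the cohomology of $X$. The map $H(X)\to H(\D)=H(W)$ preserves $L$, $N$ and the pairing. By Poincar\'e duality on $X$, it makes $H(X)$ an orthogonal direct summand of $H(W)$, and such a summand inherits the K\"ahler package.

\subsection{Triangulations and local fans}
Nothing in this argument requires the triangulation to be unimodular, or even rational. This freedom lets us construct directly a triangulation with a strictly convex function asymptotic to $\ell$, so that $\Delta$ is never changed. It also lets us replace weak factorization, in the local theorem, by a segment in a space of height functions.

\subsection{Sources}
The one substantial theorem we quote is Poincar\'e duality for superforms, due to Jell, Shaw and Smacka~\cite{JSS}; it is also an input of \cite{AP}. No Hard Lefschetz or Hodge-Riemann theorem is quoted.

Several ideas are borrowed. The plan of polarizing the tropical Steenbrink complex by the local Hodge-Riemann relations is that of \cite{AP}. The forms \eqref{eq:whitney} come from \cite{Whitney}. The algebra $\D$ is a version, for a fixed triangulation, of the $\delta$-forms of Gubler-K\"unnemann and Mihatsch~\cite{GK,Mih}, and its differential imitates Morgan's model~\cite{Morgan}. A calculus of mixed forms, which combines superforms with local Chow rings, is due to Amini, Piquerez and Wu; we know it from the description in the introduction of \cite{APW}. Sections~\ref{sec:local} and~\ref{sec:HL} rearrange known arguments, which are credited there. What we believe to be new is the realization of the Steenbrink complex by Whitney forms, the direct summand argument in place of the comparison theorem, and the construction of Section~\ref{sec:triang}.

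\subsection{Organization of the paper}
Section~\ref{sec:trop} fixes the terminology. Section~\ref{sec:local} proves the local theorem and Section~\ref{sec:triang} constructs the triangulation. The algebra $\D$ is defined in Section~\ref{sec:delta} and the complex $W$ in Section~\ref{sec:whitney}. Section~\ref{sec:HL} contains the linear algebra, and Section~\ref{sec:proof} concludes.

\section{Tropical varieties}\label{sec:trop}

This section collects the definitions and the standard facts that we use.

\subsection{Convexity}
Polyhedral complexes are finite and need not be rational. Their faces contain no line. We write $TP$ for the tangent space of a polyhedron $P$, and $P_\infty$ for its recession cone. The \emph{asymptotic cone} of a finite union of polyhedra is the union of their recession cones. A polyhedron is \emph{simplicial} if the vectors $(v,1)$ and $(u,0)$ of $V\times\R$ are linearly independent, where $v$ runs over its vertices and $u$ over generators of the rays of its recession cone.

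Let $f$ be a function on the support of a complex, affine on each face. It is \emph{strictly convex} if for each face $\delta$ there is an affine function $m$ such that $f-m$ vanishes on $\delta$ and is positive on $\eta\setminus\delta$ for every face $\eta\supset\delta$. On a fan we also require $f(0)=0$. A complex carrying such a function is \emph{quasi-projective}.

Let $h$ be a convex piecewise affine function on a polyhedron $P$. Its \emph{cells} are the non-empty sets $\{h=m\}$, where $m$ is affine and $m\le h$ on $P$. They subdivide $P$.

\begin{lemma}\label{lem:perturb}
Let $f$ be strictly convex on a complex $Y$, and let $h$ be a function on its support which is convex and piecewise affine on each face. For small $t>0$, the function $f+th$ is strictly convex on the subdivision of $Y$ into the cells of $h$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a cell and $\delta$ the smallest face of $Y$ containing it. Choose $m$ for $f$ and $\delta$ as above, and choose $m'\le h$ on $\delta$ with equality exactly on $\gamma$. It suffices to see that $(f-m)+t(h-m')$ has positive slope from $\gamma$ into each of the finitely many cells $\gamma'\supset\gamma$ of one more dimension. If $\gamma'\subseteq\delta$, the first term is zero and the second has positive slope. Otherwise the first term has positive slope.
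\end{proof}

In particular, stellar subdivisions of a simplicial fan preserve quasi-projectivity: take for $h$ the conewise linear function which is negative on the new ray and zero on the others.

\subsection{Bergman supports and smoothness}
For a loopless matroid $M$ on a set $S$, let $B(M)\subseteq\R^S/\R(1,\dots,1)$ be the set of points whose minimum on each circuit is attained at least twice. It is balanced with all weights equal to one. A \emph{Bergman support} is a set identified with some $B(M)$ by an isomorphism of linear spans which respects the lattices. One may always take $M$ simple. We use two elementary facts.
\begin{itemize}
\item[(B1)] Local cones of a Bergman support are Bergman supports. So are its quotients by rational subspaces of its lineality space.
\item[(B2)] If $M$ is simple and $e$ is not a coloop, then $B(M)$ is the union of the graph of a conewise integral linear function on $B(M\setminus e)$ and of the half-lines in the direction of the $e$-th basis vector which start on the graph above $B(M/e)$.
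\end{itemize}
For local cones see \cite{AK}, and for (B2) see \cite[\S2]{Shaw}. For quotients, note that $B(M)$ is the product of its lineality space and of the supports of the connected components of $M$ \cite[\S2]{FR}, and that $B(M')\times B(M'')$ is the support of a parallel connection of $M'$ and $M''$.

A \emph{smooth tropical variety} $\Y\subseteq V$ is the support of a complex of pure dimension $d$, with rational slopes, all of whose local cones are Bergman supports.

\subsection{Superforms and Poincar\'e duality}
A superform of bidegree $(p,q)$ on a polyhedron with affine coordinates $y_i$ is a sum $\sum\varphi_{JK}\,d'y_J\wedge d''y_K$ with $|J|=p$, $|K|=q$ and smooth coefficients. Superforms make up a graded commutative algebra with two differentials $d'$ and $d''$. We often omit the wedge sign.

The space $\TP_\Delta$ is the union of the strata $V/T\sigma$ for $\sigma\in\Delta$. A superform on $\TP_\Delta$ is a superform on $V$ which, near each point of each stratum, is pulled back from that stratum. The restrictions of these forms to the faces of $\Y$ make up the algebra $\Omega(X)$. Its $d''$-cohomology is denoted by $H^{p,q}(X)$. The integral $\int_X$ is the sum over the facets of the integrals $\int\varphi\prod_i d'y_i\,d''y_i=\int\varphi\,dy$, taken in lattice coordinates.

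\begin{thm}[Jell-Shaw-Smacka \cite{JSS}]\label{thm:PD}
Suppose that $X$ is compact and is locally isomorphic, by integral affine charts, to products of $(-\infty,\infty]^r$ with Bergman supports. Then $H^{p,q}(X)$ is the tropical cohomology of $X$ with real coefficients, and $\int_X\alpha\wedge\beta$ is a perfect pairing between $H^{p,q}(X)$ and $H^{d-p,d-q}(X)$.
\end{thm}

The hypothesis holds for our $X$; see Remark~\ref{rem:smooth}.

The \emph{monodromy} $N$ is the even derivation which kills functions and the $d''y_i$, and sends $d'y_i$ to $d''y_i$ \cite{Liu}. It commutes with $d''$ and with affine pullbacks. On cohomology it agrees up to sign with the eigenwave of \cite{MZ}, by \cite[\S3]{Jell}.

Let $u_\rho$ be the primitive vector of a ray $\rho$ of $\Delta$. For each $\sigma\in\Delta$, fix a linear function $m_\sigma$ as in the definition of the strict convexity of $\ell$. Gluing the $m_\sigma$ by a partition of unity on $\TP_\Delta$ gives a smooth function $\psi$ on $V$ such that $\psi-m_\sigma$ is pulled back from $V/T\sigma$ near each point of that stratum. The class $\omega$ is the class of $d'd''\psi$. By Stokes' formula it is Poincar\'e dual to the sum of the boundary divisors of $X$ with coefficients $\ell(u_\rho)$, so it is the class used in \cite[\S9]{AP}.

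\section{The local theorem}\label{sec:local}

In this section we prove the Hodge-Riemann relations for fans. The induction and the wall crossing go back to McMullen~\cite{McM}; see also \cite{AHK}. The use of edge subdivisions is from \cite{ADH}, and that of tropical modifications is from \cite{AP}. The proof is short because we allow arbitrary simplicial fans and work modulo numerical equivalence.

\subsection{Chow rings and statement of the theorem}
By a \emph{Bergman fan} we mean a simplicial fan $\Sigma$, of dimension $d$ say, with a real linear isomorphism from its support to a Bergman support. We measure volumes on its facets by a fixed positive multiple of the lattice volume. Choose a generator $u_i$ on each ray, identify cones with sets of indices, and let $\vol(\sigma)$ be the volume of the parallelotope spanned by the generators of a facet $\sigma$. The balancing condition says that $\sum_j u_j/\vol(\tau\cup j)\in T\tau$ for each cone $\tau$ of dimension $d-1$.

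Let $c_i$ be the conewise linear function equal to $1$ at $u_i$ and to $0$ at the other generators, and put $c_\sigma=\prod_{i\in\sigma}c_i$. The $c_i$ generate the face ring of $\Sigma$. Its quotient by the ideal generated by linear functions is the Chow ring $\CH(\Sigma)$. The space $\CH^k(\Sigma)$ is spanned by the $c_\sigma$ with $|\sigma|=k$, subject only to the relations $\sum_jm(u_j)c_{\tau\cup j}=0$ for $|\tau|=k-1$ and $m\in\tau^\perp$. This familiar presentation \cite{FS} does not need rationality. Indeed, filter the face ring by the number of distinct variables in a monomial. The graded pieces are sums of modules $c_\sigma\Sym(T\sigma)^*$, whose Koszul homology with respect to the linear functions is $c_\sigma\bigwedge\sigma^\perp$. In each degree the spectral sequence thus has a single row, which ends with the stated presentation.

By balancing, there is therefore a linear form $\deg$ on $\CH(\Sigma)$, zero outside degree $d$, with
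\[\deg(c_\sigma)=1/\vol(\sigma)\quad\text{for every facet }\sigma.\]
Let $A(\Sigma)$ be the quotient of $\CH(\Sigma)$ by the kernel of the pairing $\deg(ab)$. It satisfies Poincar\'e duality by construction, and it does not depend on the scaling of the $u_i$.

For a cone $\sigma$, the star fan $\Sigma^\sigma$ lives in the quotient by $T\sigma$. Give its facets the volumes of the corresponding facets of $\Sigma$. It is then a Bergman fan by (B1): if $T\sigma$ is irrational, first move it to a rational subspace by an automorphism of the lineality space of the local cone. Using the linear relations to eliminate the $c_i$ with $i\in\sigma$, we see that $\CH(\Sigma^\sigma)$ is the quotient of $\CH(\Sigma)$ by the monomials $c_\tau$ for which $\tau\cup\sigma$ is not a cone. Its degree map is
\begin{equation}\label{eq:star}
\deg_\sigma(a)=\deg(c_\sigma a).
\end{equation}
Hence $A(\Sigma^\sigma)$ is a quotient of $A(\Sigma)$, and multiplication by $c_\sigma$ is a well-defined map $A(\Sigma^\sigma)\to A(\Sigma)$. The class of a strictly convex function on $\Sigma$ maps to the class of a strictly convex function on $\Sigma^\sigma$.

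\begin{thm}[K\"ahler package for Bergman fans]\label{thm:local}
Let $\lambda\in A^1(\Sigma)$ be the class of a strictly convex function on a Bergman fan of dimension $d$, and let $k\le d/2$.
\begin{itemize}
\item[(HL)] The map $\lambda^{d-2k}\colon A^k(\Sigma)\to A^{d-k}(\Sigma)$ is bijective.
\item[(HR)] If $a\in A^k(\Sigma)$ is non-zero and $\lambda^{d-2k+1}a=0$, then $(-1)^k\deg(\lambda^{d-2k}a^2)>0$.
\end{itemize}
\end{thm}

We argue by induction on $d$, the case $d=0$ being clear. For the rest of the section we assume the theorem in dimensions less than $d$, and $\Sigma$ is a quasi-projective Bergman fan of dimension $d$.

\subsection{Hard Lefschetz}
Write $\lambda=\sum f_ic_i$ with all $f_i>0$. Suppose that $2k<d$ and that $a\in A^k(\Sigma)$ satisfies $\lambda^{d-2k}a=0$. Then (HR) applies to the image of $a$ in each $A(\Sigma^i)$, and
\[0=\deg(\lambda^{d-2k}a^2)=\sum_if_i\deg_i(\lambda^{d-1-2k}a^2).\]
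So all these images vanish. Thus $c_ia=0$ for all $i$, and $a=0$ by duality. This proves (HL).

Along a continuous family of classes satisfying (HL), the forms in (HR) stay non-degenerate, so their signatures are constant. The strictly convex functions form a convex set. Hence (HR) holds for all of them if it holds for one. In that case we call $\Sigma$ \emph{good}.

\subsection{Stellar subdivisions}

\begin{lemma}\label{lem:stellar}
A stellar subdivision $\Sigma'$ of $\Sigma$ is good if and only if $\Sigma$ is good.
\end{lemma}

\begin{proof}
After scaling, the new generator is $u_0=u_1+\dots+u_r$ for a cone $\sigma=\{1,\dots,r\}$.

Suppose first that $r=2$. The generators of $\CH(\Sigma')$ are $c_0$, $c_1'=c_1-c_0$, $c_2'=c_2-c_0$ and the remaining $c_i$. The function $c_0$ is supported on the cones containing $\sigma$, so the map $a\mapsto c_0a$ from $\CH(\Sigma)$ to $\CH(\Sigma')$ factors through $\CH(\Sigma^\sigma)$. This ring vanishes in degree $d-1$. Therefore the degree map of $\Sigma'$ satisfies
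\[\deg'(c_0a)=0\qquad\text{for all }a\in\CH(\Sigma).\]
So in computing $\deg'(c_\tau)$ for a facet $\tau$ of $\Sigma$, we may replace one factor $c_1$ or $c_2$ by $c'_1$ or $c'_2$. Since $c_1'c_2'=0$, we have $c_1'c_2=c_1'c_0$. In every case we obtain the monomial of a facet of $\Sigma'$ with the same volume as $\tau$. Thus $\deg'=\deg$ on $\CH(\Sigma)$.

The relation $c'_1c'_2=0$ reads $c_0^2=(c_1+c_2)c_0-c_1c_2$. It shows that every element of $\CH(\Sigma')$ has the form $a+c_0b$ with $a,b\in\CH(\Sigma)$, and that
\[\deg'\bigl((a+c_0b)(\tilde a+c_0\tilde b)\bigr)=\deg(a\tilde a)-\deg_\sigma(b\tilde b).\]
Hence $A^k(\Sigma')=A^k(\Sigma)\oplus A^{k-1}(\Sigma^\sigma)$, an orthogonal sum compatible with $\lambda$. By induction, the second summand satisfies (HL) and (HR), the minus sign compensating for the shift in degree. So $\lambda$ satisfies (HL) on $\Sigma'$, and it satisfies (HR) on $\Sigma'$ exactly when it does on $\Sigma$. The same is then true of $\lambda-tc_0$ for small $t>0$, which is strictly convex on $\Sigma'$.

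For $r>2$ we reduce to edges, as in \cite{Alexander}. Subdividing $\Sigma$ at $u_0$ and then at $u_1+u_2$ gives the same fan as subdividing in the opposite order: in both cases $\sigma$ is replaced by the join of $u_0$ with the boundary of $\sigma$ subdivided at $u_1+u_2$. Apart from $\Sigma'\to\Sigma$, the three subdivisions involved have centers of dimensions $2$, $2$ and $r-1$. We conclude by induction on $r$.
\end{proof}

Stellar subdivisions can \emph{cut} a fan by any hyperplane through the origin \cite{DP}. If a two-dimensional cone has its generators strictly on opposite sides, subdivide it where it meets the hyperplane. This lowers the number of such cones, so in the end each cone lies on one side.

\begin{lemma}\label{lem:connect}
If $\Sigma$ is good, so is every quasi-projective simplicial fan $\Sigma'$ with the same support.
\end{lemma}

\begin{proof}
After cutting by the hyperplanes which define the cones of $\Sigma'$, we may assume that $\Sigma$ refines $\Sigma'$. Attach heights $h=(h_i)$ to the generators $u_i$ of $\Sigma$. On each cone $\sigma$ of $\Sigma'$, consider the convex function
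\[\hat h(y)=\min\Bigl\{\sum t_ih_i\ \Bigm|\ y=\sum_{u_i\in\sigma}t_iu_i,\ t_i\ge0\Bigr\}.\]
These functions agree on common faces. Their cells form a fan $\Sigma_h$, which is quasi-projective by Lemma~\ref{lem:perturb}. We have $\Sigma_h=\Sigma$ when $h$ is strictly convex on $\Sigma$, and $\Sigma_h=\Sigma'$ when the heights of the rays not in $\Sigma'$ are large. Both conditions define non-empty open sets. Join them by a generic segment.

We follow $\Sigma_h$ along the segment by the usual description of flips \cite[\S\S2.4, 5.3]{DRS}. Each circuit $Z$ of the vectors $u_i$ carries a relation $\sum_{Z_+}t_iu_i=\sum_{Z_-}t_iu_i$ with positive coefficients, and defines a wall $\sum_{Z_+}t_ih_i=\sum_{Z_-}t_ih_i$. Away from the walls, $\Sigma_h$ is simplicial and locally constant. The segment meets the walls one at a time. Suppose that $h$ lies on the wall of $Z$. For a cone of $\Sigma_h$, let $J$ index the $u_i$ in that cone with $\hat h(u_i)=h_i$. Either $J$ is independent, and the cone is unchanged across the wall, or $Z$ is the only circuit in $J$. In the second case, the cone is triangulated by the $J\setminus i$ with $i\in Z_+$ on one side, and by the $J\setminus j$ with $j\in Z_-$ on the other. These are exactly the cones of $\Sigma_h$ which contain $u=\sum_{Z_+}t_iu_i$, if there are any of them. Stellar subdivision at $u$ turns both triangulations into the one with maximal cones $(J\setminus\{i,j\})\cup\{u\}$.

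So the fans on the two sides of a wall are equal or have a common stellar subdivision, and Lemma~\ref{lem:stellar} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
It remains to find one good fan on $B(M)$ for each simple matroid $M$ of rank $d+1$. We use induction on the number of elements. If $M$ is free, then $B(M)=\R^d$, and the fan of projective space, with ring $\R[c]/(c^{d+1})$, is good.

Otherwise, let $e$ be an element which is not a coloop, and take a good fan $\Sigma'$ on $B(M\setminus e)$. After cutting, we may assume that the function in (B2) is linear on its cones and that $B(M/e)$ is the support of a subfan. Lift the cones of $\Sigma'$ to the graph, and join those of the subfan to the $e$-th basis vector $u_0$. This gives a simplicial fan $\Sigma$ on $B(M)$. Pullback along the projection defines a map $\CH(\Sigma')\to\CH(\Sigma)$ with $c_i\mapsto c_i$. It is onto, since a linear relation eliminates $c_0$. It preserves degrees, since a facet and its lift have the same volume. Hence $A(\Sigma')\simeq A(\Sigma)$.

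Finally, the pullback of a strictly convex function $f$ is strictly convex. Indeed, let $\sigma$ be a cone of $\Sigma$, and choose $m$ for $f$ at the image of $\sigma$. The pullback of $f-m$ vanishes on $\sigma$ and is positive on all adjacent generators other than $u_0$. If $u_0$ is adjacent to $\sigma$, add a small linear function which vanishes on $\sigma$ and is positive at $u_0$. Thus $\Sigma$ is good. \qed

\section{Quasi-projective triangulations with prescribed slopes}\label{sec:triang}

We return to the data $\Y$, $\Delta$, $\ell$ of the introduction. This section proves the following.

\begin{thm}[Triangulation theorem]\label{thm:triang}
There is a complex $Y$ with support $\Y$ whose faces are simplicial and have their recession cones in $\Delta$, and a strictly convex function $f$ on $Y$ with slope $\ell(u_\rho)$ along every unbounded edge of direction $u_\rho$.
\end{thm}

For $z$ in the support of $\Delta$, we write $z=\sum z_\rho u_\rho$ for its expression in a cone of $\Delta$.

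\subsection{A covering lemma}
In \cite[Theorem 1.4]{AP}, the fan $\Delta$ is given as the recession fan of a complex supported on $\Y$. In that setting the next lemma holds by assumption. We include it to allow any unimodular fan on the asymptotic cone.

\begin{lemma}\label{lem:cover}
The set $\Y$ is a finite union of polyhedra with recession cones in $\Delta$.
\end{lemma}

\begin{proof}
Fix a complex with rational slopes and support $\Y$, and a compact set $K$ with $P\subseteq K+P_\infty$ for all its faces $P$.

We first show that if $P$ is a facet and some $z\in P_\infty$ has $z_\rho>0$, then $u_\rho\in TP$. As $t\to\infty$, the translates $\Y-tz$ stabilize on bounded sets to the balanced set $Z=\bigcup_{Q_\infty\ni z}(Q+\R z)$. This set lies within bounded distance of the union of the spaces $T\tau$ with $z\in\tau\in\Delta$. These spaces contain $u_\rho$ and have dimension at most $d$. If $u_\rho\notin TP$, choose a rational linear map $V\to\R^d$ which kills $u_\rho$ and is injective on $TP$. The image of $Z$ lies within bounded distance of finitely many hyperplanes. But the pushforward of $Z$ is a non-zero balanced $d$-cycle \cite[\S3.6]{MS}, so its support is all of $\R^d$. This is a contradiction.

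The function $z\mapsto z_\rho$ is Lipschitz. So there is a constant $t$ with the following property: if $y\in\Y\cap(K+z)$ and $z_\rho\ge t$, then all facets through $y$ are parallel to $u_\rho$. The local cone at $y$ is then invariant under $\R u_\rho$. Indeed, a line in this direction through a generic point of the cone meets only facets and codimension one faces transverse to it, and by balancing it continues across the latter.

Now let $y\in\Y\cap(K+z)$, and let $\sigma$ be spanned by the rays with $z_\rho\ge t$. The point $y'=y-\sum_{\rho\in\sigma}(z_\rho-t)u_\rho$ lies in a cube $K'$ independent of $y$. The set $\Y\cap(y'+\sigma)$ contains $y$ and is open and closed in $y'+\sigma$, so $y'+\sigma\subseteq\Y$. Hence $\Y=\bigcup_\sigma(K_\sigma+\sigma)$, where $K_\sigma=\{y'\in K'\mid y'+\sigma\subseteq\Y\}$. Each $K_\sigma$ is compact and semilinear, hence a finite union of polytopes.
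\end{proof}

\subsection{Proof of Theorem~\ref{thm:triang}}
We glue convex functions by taking maxima, in the manner of Richberg~\cite{Richberg}. Let $\mathcal P$ be a family as in Lemma~\ref{lem:cover}, enlarged so as to be closed under faces and non-empty intersections. Let $P_y$ be its smallest member containing a point $y\in\Y$, and let $K$ be a compact set with $P\subseteq K+P_\infty$ for all $P\in\mathcal P$. For each $P$, let $r_P$ be the sum of the absolute values of finitely many affine functions which cut out its affine span. For $\sigma,\tau\in\Delta$, define convex functions on $V$ by
\[g_\sigma=m_\sigma+k_\sigma+t\sum_{P_\infty\supseteq\sigma}r_P,\qquad G_\tau=\max_{\sigma\subseteq\tau}g_\sigma .\]
The constants $t>0$ and $k_\sigma\ge0$ are chosen in the first step.

\smallskip
\emph{Step 1: the functions $G_\tau$ glue.} Let $y\in K+z$ with $z\in\tau$, and put $s_\sigma=\sum_{\rho\notin\sigma}z_\rho$ for $\sigma\subseteq\tau$. The function $\ell-m_\sigma$ vanishes on $\sigma$ and is positive on the other rays of $\tau$, and each $r_P$ in $g_\sigma$ is invariant under $T\sigma$. So for a small fixed $t$ there is a constant $C$, independent of $y$, $z$ and the $k_\sigma$, with
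\begin{equation}\label{eq:estimate}
-C-Cs_\sigma\ \le\ g_\sigma(y)-\ell(z)-k_\sigma\ \le\ C-s_\sigma/C.
\end{equation}
By descending induction on dimension, choose the $k_\sigma$ so that
\[k_{\sigma'}>(1+C^2)(k_\sigma+2C)\qquad\text{whenever }\sigma'\subsetneq\sigma.\]
Suppose that $g_\sigma(y)=G_\tau(y)$. From $g_\sigma(y)\ge g_\tau(y)$ and \eqref{eq:estimate} we get $s_\sigma\le C(k_\sigma+2C)$. If $z_\rho=0$ for some $\rho\in\sigma$, then $\sigma'=\sigma\setminus\rho$ has $s_{\sigma'}=s_\sigma$, and \eqref{eq:estimate} gives $g_{\sigma'}(y)>g_\sigma(y)$, which is impossible. So $\sigma$ lies in every face of $\tau$ which contains $z$.

Apply this to $y\in P$, with $\tau=P_\infty$ and $z\in(P_y)_\infty$. It shows that $G_{P_\infty}$ agrees near $y$ with $G^y:=G_{(P_y)_\infty}$. We therefore have a function $g$ on $\Y$ which equals $G_{P_\infty}$ on each $P$, and equals $G^y$ near each $y$.

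\smallskip
\emph{Step 2: $g$ is strictly convex.} Let $m$ be the average of the affine pieces of $G^y$ which are active at $y$. Then $G^y\ge m$, and near $y$ equality holds exactly on an affine subspace $\Lambda_y$. It is the largest affine subspace through $y$ on which $G^y$ is affine near $y$. Some $g_\sigma$ with $\sigma\subseteq(P_y)_\infty$ touches $G^y$ from below at $y$, and this $g_\sigma$ is the sum of $t\,r_{P_y}$ and a convex function. Hence $\Lambda_y$ lies in the affine span of $P_y$, and so in $P_y$ near $y$.

It follows that if $y$ is in the relative interior of a cell of $g|_P$, then this cell coincides with $\Lambda_y$ near $y$, whatever $P$ is. Two cells whose relative interiors meet thus have the same affine span. They are equal, since otherwise a point $y'$ interior to one would lie in a proper face of the other, and $\Lambda_{y'}$ would have two different dimensions. So the cells form a complex $Y'$ with support $\Y$. The functions $m$ show that $g$ is strictly convex on $Y'$.

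\smallskip
\emph{Step 3: recession cones.} Let $h$ be a convex piecewise affine function on a polyhedron $P$ which differs from a linear function $l$ by a bounded amount. If $m\le h$ is affine with linear part $m_0$, then $l-m_0\ge0$ on $P_\infty$. A bounded convex function on a half-line is non-increasing. So the recession cone of the cell $\{h=m\}$ is the face $\{l=m_0\}$ of $P_\infty$, and along it $h$ has the slopes of $l$. By \eqref{eq:estimate}, this applies to $g|_P$ with $l=m_{P_\infty}$. Thus the recession cones of $Y'$ belong to $\Delta$, and $g$ has the required slopes.

\smallskip
\emph{Step 4: triangulation.} Choose generic heights $h_v$ at the vertices of $Y'$. On a face $Q$ of $Y'$, let $h(y)$ be the minimum of $\sum t_vh_v$ over the convex combinations of vertices of $Q$ with $y\in\sum t_vv+Q_\infty$. These bounded convex functions agree on common faces. Their cells are simplicial. Indeed, the rays of $Q_\infty$ are independent, so a relation among the vertices and rays of a cell would impose a non-trivial linear condition on the $h_v$. Let $Y$ be the complex of these cells, and let $f$ be the sum of $g$ and a small positive multiple of $h$. We conclude by Lemma~\ref{lem:perturb}, and by Step 3 with $l=0$. \qed

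\begin{remark}\label{rem:smooth}
The closure in $\TP_\Delta$ of a face of $Y$ is the product of a simplex and a cube $[0,\infty]^k$. Hence $X$ is compact, and it is locally a product $(-\infty,\infty]^r\times B$, where $\R^r\times B$ is a local cone of $\Y$. By (B1), Theorem~\ref{thm:PD} applies to $X$.
\end{remark}

\section{An algebra of \texorpdfstring{$\delta$}{delta}-forms}\label{sec:delta}

Fix $Y$ and $f$ as in Theorem~\ref{thm:triang}. In this section we construct the algebra $\D$, its integral, and the map $\Omega(X)\to\D$.

\subsection{Coordinates and local Chow rings}
Let $I$ be the disjoint union of the set of vertices of $Y$ and the set of rays of $\Delta$. The letters $v$ and $\rho$ denote elements of the first and second kind. We identify a face $\eta$ of $Y$ with the subset of $I$ formed by its vertices and the rays of $\eta_\infty$. Let
\[\E=\Bigl\{x\in[0,\infty]^I\ \Bigm|\ \sum_vx_v=1,\ \text{and the rays with }x_\rho=\infty\text{ span a cone of }\Delta\Bigr\}.\]
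The map $x\mapsto\sum x_vv+\sum x_\rho u_\rho$ extends to $\pi\colon\E\to\TP_\Delta$. It identifies the coordinate face $\{x_i=0\text{ for }i\notin\eta\}$ with the closure of $\eta$. Put
\[a_i=d'x_i,\qquad b_i=d''x_i,\qquad\text{so that}\quad\sum_va_v=\sum_vb_v=0.\]
Let $\Omega$ be the algebra of superforms on the finite part of $\E$ which do not involve $x_\rho,a_\rho,b_\rho$ near each point where $x_\rho=\infty$. Define $\Omega(\eta)$ in the same way on the coordinate face of $\eta$.

For an affine function $m$ on $V$, let $m_v$ be its value at $v$ and $m_\rho$ its slope along $u_\rho$. Likewise put $f_v=f(v)$ and $f_\rho=\ell(u_\rho)$. Set
\[R=\R[c_i:i\in I]\Big/\Bigl(\sum_im_ic_i:\ m\text{ affine}\Bigr),\qquad\lambda=\sum_if_ic_i,\]
with $c_i$ in bidegree $(1,1)$. One should think of $c_i$ as the divisor of the piecewise linear function $x_i$ on $\Y$. Taking $m=1$ gives $\sum_vc_v=0$.

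The star of a face $\eta$ is a Bergman fan $\Sigma^\eta$ in $V/T\eta$, of dimension $d-\dim\eta$. As generators we take the images of the vectors $v'-v$ and $u_\rho$, where $v\in\eta$ and $v'$, $\rho$ are adjacent to $\eta$. The cone given by a facet $\zeta$ of $Y$ has volume $\vol(\zeta)$, the lattice volume of the parallelotope spanned by the edge vectors of $\zeta$ at any of its vertices. As in Section~\ref{sec:local}, eliminating the $c_i$ with $i\in\eta$ shows that $\CH(\Sigma^\eta)$ is the quotient of $R$ by the monomials $c_J$ for which $J\cup\eta$ is not a face. So $A(\eta):=A(\Sigma^\eta)$ is a quotient of $R$, in which $\lambda$ is the class of a strictly convex function. If $i\notin\eta$ and $\eta\cup i$ is a face, then \eqref{eq:star} gives
\begin{equation}\label{eq:gysin}
\deg_{\eta\cup i}(e)=\deg_\eta(c_ie)\qquad(e\in R).
\end{equation}
In this case $A(\eta\cup i)$ is a quotient of $A(\eta)$, and $c_i\colon A(\eta\cup i)\to A(\eta)$ is well defined. If $\eta\cup i$ is not a face, then $c_i=0$ in $A(\eta)$.

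\subsection{The algebra and its differential}
Extend $d''$ and $N$ to $\Omega\otimes R$ by $R$-linearity. Let $\partial$ be the odd $R$-linear derivation which kills functions and the $b_i$, and sends $a_i$ to $c_i$. For any vertex $v$, the $x_i$ with $i\ne v$ are coordinates on $\E$, and
\[\partial=\sum_{i\ne v}c_i\iota_i,\]
where $\iota_i$ is the contraction $\partial/\partial a_i$ in these coordinates. Put $D=d''-\partial$. It has bidegree $(0,1)$. One checks on generators that $d''$ and $\partial$ anticommute, have square zero, and commute with $N$.

\begin{defi}
The algebra $\D$ is the image of the restriction map
\[\Omega\otimes R\longrightarrow\prod_{\eta\in Y}\Omega(\eta)\otimes A(\eta),\qquad\alpha\longmapsto(\alpha_\eta)_\eta.\]
For $\alpha\in\D$ we put $\int\alpha=\sum_\eta\int_\eta\deg_\eta(\alpha_\eta)$.
\end{defi}

Here $\int_\eta$ vanishes outside bidegree $(\dim\eta,\dim\eta)$, and $\int_\eta\varphi\prod a_ib_i=\int\varphi\,dx$ in the coordinates $x_i$, $i\in\eta\setminus v$, for any vertex $v\in\eta$. The function $\varphi$ has compact support, by the condition at infinity.

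\begin{prop}[Stokes formula]\label{prop:stokes}
The operators $d''$, $\partial$ and $N$ descend to $\D$. For all $\alpha\in\D$ we have $\int D\alpha=0$ and $\int N\alpha=0$.
\end{prop}

\begin{proof}
The operators $d''$ and $N$ act face by face. For $\partial$, suppose that all $\alpha_\eta$ vanish. Fix $\eta$, and use coordinates based at a vertex $v\in\eta$. For $i\in\eta\setminus v$ we have $(\iota_i\alpha)_\eta=\iota_i(\alpha_\eta)=0$. For $i\notin\eta$, either $c_i=0$ in $A(\eta)$, or $(c_i\iota_i\alpha)_\eta$ is obtained from $\alpha_{\eta\cup i}=0$ by contraction, restriction to $\eta$, and the map $c_i\colon A(\eta\cup i)\to A(\eta)$. So $(\partial\alpha)_\eta=0$.

We have $\int N\alpha=0$ because there are no $(s+1,s-1)$-forms on a face of dimension $s$.

For the remaining identity we may assume that $\alpha=\beta e$, where $\beta\in\Omega$ has bidegree $(s,s-1)$ and $e\in R$ has degree $d-s$. For a face $\eta$ of dimension $s$, we claim that
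\begin{equation}\label{eq:stokes}
\int_\eta d''\beta=\sum_{\gamma=\eta\setminus i}\int_\gamma\iota_i\beta .
\end{equation}
The sum is over the faces $\gamma$ of codimension one in $\eta$, and $\iota_i$ is based at a vertex of $\gamma$. The choice of that vertex does not matter, since $\beta|_\gamma=0$. By a partition of unity, we may assume that $\beta$ is supported where some $x_v$ is positive. There $\eta$ is an open subset of an orthant, and $\beta|_\eta=\sum_i\varphi_ia_i\prod_{j\ne i}a_jb_j$. Both sides of \eqref{eq:stokes} then equal $\sum_i\int_{x_i=0}\varphi_i$.

Now let $\gamma$ have dimension $s-1$, and base the coordinates at one of its vertices. The terms of $(\partial\alpha)_\gamma$ with $i\in\gamma$ vanish, since $\beta|_\gamma=0$. By \eqref{eq:gysin} and \eqref{eq:stokes},
\[\int\partial\alpha=\sum_\gamma\ \sum_{\eta=\gamma\cup i}\deg_\eta(e)\int_\gamma\iota_i\beta=\sum_\eta\deg_\eta(e)\int_\eta d''\beta=\int d''\alpha.\qedhere\]
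\end{proof}

\subsection{Smooth forms}

\begin{prop}\label{prop:smooth}
Restriction to the faces of $Y$ is a morphism of differential algebras $(\Omega(X),d'')\to(\D,D)$ which commutes with $N$ and with integration. On cohomology it sends $\omega$ to the class of $\lambda$.
\end{prop}

\begin{proof}
If $\alpha$ is a superform on $\TP_\Delta$, then its restrictions to the faces are those of $\pi^*\alpha\in\Omega$. The derivation $\partial$ kills $\pi^*d'm=\sum m_ia_i$ for every affine $m$, so it kills $\pi^*\alpha$. Hence $D\pi^*\alpha=\pi^*d''\alpha$. Products and $N$ are clearly preserved.

Only facets $\zeta$ contribute to $\int\pi^*\alpha$. For lattice coordinates $y_i$ on $\zeta$, we have
\[\prod d'y_i\,d''y_i=\vol(\zeta)^2\prod a_ib_i,\qquad dy=\vol(\zeta)\,dx,\qquad\deg_\zeta(1)=1/\vol(\zeta).\]
So the two integrals agree.

Near a point of $\E$ with $x_\rho=\infty$, the derivative of $\pi^*\psi$ with respect to $x_\rho$ is $\ell(u_\rho)=f_\rho$. Hence $\varphi=\pi^*\psi-\sum f_ix_i$ belongs to $\Omega$, and $D(d'\varphi)=\lambda-\pi^*d'd''\psi$.
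\end{proof}

\section{Whitney forms and the Steenbrink complex}\label{sec:whitney}

We now reduce $\D$ to a finite dimensional complex. Order the vertices of each bounded face $\delta$, and define $w_\delta\in\Omega$ by \eqref{eq:whitney}. Each term of $w_\delta$ contains $x_v$ or $a_v$ for every $v\in\delta$. So $w_\delta$ and the forms $N^jw_\delta$ vanish on all faces which do not contain $\delta$. It follows that $(N^jw_\delta)e\in\D$ is well defined for $e\in A(\delta)$. On $\delta=\{v_0,\dots,v_s\}$ itself,
\begin{equation}\label{eq:ondelta}
w_\delta|_\delta=a_{v_1}\cdots a_{v_s},\qquad N^sw_\delta|_\delta=s!\,b_{v_1}\cdots b_{v_s}.
\end{equation}
Also $N^{s+1}w_\delta=0$, because $w_\delta$ has bidegree $(s,0)$.

\subsection{Statement of the theorem}

\begin{thm}[Whitney model]\label{thm:whitney}
The space
\[W=\bigoplus_{\delta\text{ bounded}}W_\delta,\qquad W_\delta=\bigoplus_{j=0}^{\dim\delta}(N^jw_\delta)\otimes A(\delta),\]
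embeds in $\D$ as a subcomplex, and $H(W)\to H(\D)$ is an isomorphism. The spaces $W_\delta$ are mutually orthogonal for the pairing $\langle\alpha,\beta\rangle=\int\alpha\beta$. For $\dim\delta=s$ and $e,e'\in A(\delta)$,
\begin{equation}\label{eq:pairing}
\langle w_\delta e,\ N^sw_\delta e'\rangle=\varepsilon(s)\deg_\delta(ee').
\end{equation}
\end{thm}

The proof rests on a computation on a single face.

\subsection{Cohomology of a face relative to its boundary}
Let $\Omega_0(\eta)\subseteq\Omega(\eta)$ consist of the forms which vanish on all proper faces of $\eta$ in $Y$.

Every $\beta\in\Omega_0(\eta)$ extends to a form $\tilde\beta\in\Omega$ which vanishes on all faces not containing $\eta$. Indeed, let $t=\sum_{v\in\eta}x_v$, and retract $\{t>0\}$ onto $\eta$ by $x\mapsto(x_v/t,\,x_\rho)_{v,\rho\in\eta}$. Pull $\beta$ back as a tensor, and multiply by a smooth function of $t$ which vanishes near $0$ and equals $1$ at $t=1$. This works because the retraction sends a face not containing $\eta$ into a proper face of $\eta$.

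\begin{lemma}\label{lem:face}
If $\eta$ is unbounded, then $(\Omega_0(\eta),d'')$ is acyclic. If $\eta$ is bounded, its cohomology has as a basis the classes of $N^jw_\eta$ for $0\le j\le\dim\eta$.
\end{lemma}

\begin{proof}
In coordinates, $d''$ is the de Rham differential acting on the coefficient of each monomial in the $a_i$.

Let $\rho\in\eta$. The complex $\Omega_0(\eta)$ is the direct sum of the forms without $a_\rho$ and the multiples of $a_\rho$. The former vanish on $x_\rho=0$, and integration in $x_\rho$ from $0$ is a contracting homotopy for them. The latter vanish for large $x_\rho$ and are subject to no condition at $x_\rho=0$, and integration from $\infty$ is a contracting homotopy for them. Both homotopies preserve the conditions on the other faces and at infinity.

Let now $\eta=\{v_0,\dots,v_s\}$. The forms $N^jw_\eta$ are closed on $\eta$ by \eqref{eq:ondelta}. The last one is a volume form in the $b_i$, so it is not exact in $\Omega_0(\eta)$, by the ordinary Stokes formula. Since $N$ commutes with $d''$, none of them is exact. They have distinct bidegrees, so it remains to bound the dimension of the cohomology by $s+1$.

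This is clear for $s=0$. For $s>0$, put $\gamma=\eta\setminus v_0$, and let $\Omega_1\subseteq\Omega(\eta)$ consist of the forms which vanish on the proper faces containing $v_0$. The extension above gives an exact sequence of complexes
\[0\longrightarrow\Omega_0(\eta)\longrightarrow\Omega_1\longrightarrow\Omega_0(\gamma)\longrightarrow0.\]
The radial homotopy centered at $v_0$ preserves $\Omega_1$. So the cohomology of $\Omega_1$ consists of the constant $(p,0)$-forms which vanish on all the hyperplanes $x_{v_k}=0$, $k\ge1$. This is the line spanned by $a_{v_1}\cdots a_{v_s}$. The bound follows by induction on $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:whitney}}
Put $a_\delta=a_{v_0}\cdots a_{v_s}$. From \eqref{eq:whitney} we get $d''w_\delta=Na_\delta$. The Whitney form of the sequence $(v,v_0,\dots,v_s)$ is $w_{v\delta}=x_va_\delta-a_vw_\delta$. It is zero in $\D$ unless $v\notin\delta$ and $\delta\cup v$ is a face. Summing over all vertices $v$ gives $a_\delta=\sum_vw_{v\delta}$. Applying also $\partial$ to \eqref{eq:whitney}, and setting $w_\emptyset=0$, we obtain
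\begin{equation}\label{eq:differential}
d''w_\delta=\sum_vNw_{v\delta},\qquad-\partial w_\delta=\sum_{k=0}^s(-1)^kc_{v_k}w_{\delta\setminus v_k}.
\end{equation}
These are the restriction and Gysin parts of the Steenbrink differential. They show that the image of $W$ is stable under $d''$ and $\partial$.

Let $\D_s\subseteq\D$ consist of the $\alpha$ with $\alpha_\gamma=0$ for $\dim\gamma<s$. This finite filtration is stable under $d''$, and
\[\D_s/\D_{s+1}=\bigoplus_{\dim\eta=s}\Omega_0(\eta)\otimes A(\eta).\]
Indeed, for $\gamma\subset\eta$ the restriction of $\alpha_\eta$ to $\gamma$ is the image of $\alpha_\gamma$ under $A(\gamma)\to A(\eta)$. This gives one inclusion, and the extensions $\tilde\beta$ give the other. If $\dim\delta=s$, then $W_\delta$ maps to $\D_s$, and injectively to the summand of $\D_s/\D_{s+1}$ indexed by $\delta$. Hence $W$ embeds in $\D$. By Lemma~\ref{lem:face}, the embedding is a quasi-isomorphism for $d''$ on each graded piece, so $\D/W$ is acyclic for $d''$. Now $\D/W$ is graded by the degree in the $c_i$, which lies between $0$ and $d$. The operator $d''$ preserves this degree and $\partial$ raises it. So $\D/W$ is also acyclic for $D$.

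Finally, the form $(N^jw_\delta)(N^{j'}w_{\delta'})$ has total degree $\dim\delta+\dim\delta'$. Its integral over a face $\eta$ can be non-zero only if this degree is $2\dim\eta$ and $\eta$ contains both $\delta$ and $\delta'$. This forces $\delta=\delta'=\eta$. Formula \eqref{eq:pairing} follows from \eqref{eq:ondelta}, since the standard simplex has volume $1/s!$. \qed

\section{Hodge-Lefschetz structures}\label{sec:HL}

This section isolates the linear algebra. Part (a) below is due to Saito and Deligne~\cite{Saito,GN}, and we follow the argument of \cite{GN}.

\begin{defi}
Let $H=\bigoplus H^{p,q}$ be a finite dimensional real vector space with commuting operators $L$ and $N$ of bidegrees $(1,1)$ and $(-1,1)$. Let $\langle\cdot,\cdot\rangle$ be a graded symmetric bilinear form which pairs $H^{p,q}$ only with $H^{d-p,d-q}$, and for which $L$ is symmetric and $N$ is skew. We call $H$ a \emph{polarized Hodge-Lefschetz structure} if it has properties (1), (2) and (3) of Theorem~\ref{thm:main}.
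\end{defi}

\begin{prop}\label{prop:HL}
Let $H$ be a polarized Hodge-Lefschetz structure.
\begin{itemize}
\item[(a)] Let $D$ be a differential of bidegree $(0,1)$ which commutes with $L$ and $N$, and satisfies $\langle D\alpha,\beta\rangle=-(-1)^{p+q}\langle\alpha,D\beta\rangle$ for $\alpha\in H^{p,q}$. Then the cohomology of $D$ is a polarized Hodge-Lefschetz structure.
\item[(b)] A bigraded subspace $H'$ which is stable under $L$ and $N$, and on which the pairing is non-degenerate, is a polarized Hodge-Lefschetz structure.
\end{itemize}
\end{prop}

\begin{proof}
(a) By (1) and (2), $H$ is a representation of $G=\SL_2(\R)\times\SL_2(\R)$ in which $L$ and $N$ are the raising operators and $H^{p,q}$ has weight $(p+q-d,\,q-p)$. Put $Q(\alpha,\beta)=\varepsilon(p+q)\langle\alpha,\beta\rangle$ for $\alpha\in H^{p,q}$. The operators $L$, $N$ and $D$ are skew for $Q$. Since $Q$ has weight zero and is killed by the raising operators, it is $G$-invariant.

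Let $\theta\in G$ have both components equal to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The space $H$ is the direct sum of the $L^iN^jP^{p,q}$ with $0\le i\le d-p-q$ and $0\le j\le p-q$. For $\alpha\in P^{p,q}$, the element $\theta$ sends $L^iN^j\alpha$ to a positive multiple of $(-1)^{i+j}L^{d-p-q-i}N^{p-q-j}\alpha$. The summands are orthogonal for $Q(\cdot,\theta\,\cdot)$, since any two differ in isotypic type or in weight. So (3) says that $Q(\cdot,\theta\,\cdot)$ is a scalar product. The adjoint of $D$ is $D^*=-\theta^{-1}D\theta$.

In $\End(H)$, the operator $D$ is a highest weight vector of weight $(1,1)$. So it is the image of the highest weight vector $\xi$ of $U=\R^2\otimes\R^2$ under an equivariant map $U\to\End(H)$. The image of this map also contains $D^*$. The anticommutator gives an equivariant map
\[\Sym^2U=\bigl(\Sym^2\R^2\otimes\Sym^2\R^2\bigr)\oplus\R\longrightarrow\End(H).\]
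The first summand is generated by $\xi^2$, so it is killed because $D^2=0$. The second summand is the trivial representation. Hence the Laplacian $DD^*+D^*D$ commutes with $G$. Its kernel is a subrepresentation, and so has properties (1), (2) and (3). This kernel maps isomorphically onto the cohomology, compatibly with $L$, $N$ and the pairing.

(b) We have $H=H'\oplus H'^\perp$, and both summands are bigraded and stable under $L$ and $N$. So the bijections in (1) and (2) restrict to bijections on $H'$. Property (3) restricts as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $L$ act on $W$ as multiplication by $\lambda$. By Proposition~\ref{prop:stokes}, the derivation $N$ is skew for the pairing, and the derivation $D$ satisfies the hypothesis of Proposition~\ref{prop:HL}(a).

We check that $W$ is a polarized Hodge-Lefschetz structure. By Theorem~\ref{thm:whitney} it suffices to treat one summand $W_\delta$, with $\dim\delta=s$ say. The space $(N^jw_\delta)A^k(\delta)$ has bidegree $(p,q)$ with
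\[p-q=s-2j,\qquad d-p-q=(d-s)-2k.\]
Property (1) is therefore clear, and property (2) is (HL) for the fan $\Sigma^\delta$. The primitive elements are the $\alpha=w_\delta e$ with $e\in A^k(\delta)$ and $\lambda^{d-s-2k+1}e=0$. Since $\varepsilon(s+2k)=(-1)^k\varepsilon(s)$, formula \eqref{eq:pairing} gives, for two such elements $\alpha=w_\delta e$ and $\beta=w_\delta e'$,
\[\varepsilon(p+q)\,\langle\alpha,L^{d-p-q}N^{p-q}\beta\rangle=(-1)^k\deg_\delta(\lambda^{d-s-2k}ee').\]
So property (3) is (HR) for $\Sigma^\delta$. Both (HL) and (HR) hold by Theorem~\ref{thm:local}.

By Proposition~\ref{prop:HL}(a) and Theorem~\ref{thm:whitney}, the space $H(\D)=H(W)$ is a polarized Hodge-Lefschetz structure. By Proposition~\ref{prop:smooth}, the map $H(X)\to H(\D)$ preserves the bigrading, the operators $L$ and $N$, and the pairing. The pairing on $H(X)$ is perfect by Theorem~\ref{thm:PD}. So the map is injective, and Proposition~\ref{prop:HL}(b) applies to its image. This proves Theorem~\ref{thm:main}. \qed

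\end{document}
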